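\documentclass[11pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Capacity versus Delay in Strategic Queuing Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study selfish routing in queuing networks, where a packet that is not served now stays in the system and adds to the congestion later. For games with this kind of carryover, Gaitonde and Tardos determined how much extra capacity keeps a single layer of servers stable under i.i.d.\ arrivals. We ask how much extra capacity makes the \emph{delay} of selfish packets comparable to that of an optimal schedule, in an arbitrary network and for an arbitrary sequence of arrivals.

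If paths have at most $d$ hops, the answer is a factor of $\Theta(\log d)$. More generally, with $\alpha\ge2$ times the capacity, the best achievable ratio to the optimal total delay is $d^{\Theta(1/\alpha)}$, up to absolute constant factors. The upper bound is a price of anarchy bound for a local protocol that uses timestamps, congestion marks and randomized backoff. It does not depend on the size of the network or the number of packets, and it extends to coarse correlated equilibria. The protocol works for every $\alpha>1$, with ratio $d^{1/(\alpha-1)}\,\mathrm{polylog}(d)$. Tuned differently, it needs only $1+\epsilon$ times the capacity to keep the maximum delay within a polylogarithmic factor of optimal. The lower bound holds for every online algorithm, even a centralized and randomized one with unlimited buffers. Thus no protocol can give the constant-factor bicriteria theorem of Roughgarden and Tardos in queuing networks. The obstacle is ignorance of the future, and selfishness costs only a further constant factor in capacity.
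\end{abstract}

\section{Introduction}

One of the best known results on the efficiency of decentralized systems says that selfishness can be paid for in capacity. Roughgarden and Tardos \cite{RT02} proved that in any network, selfishly routed traffic has no more total delay than twice as much traffic routed optimally. Bounds of this type typically extend from equilibria to the outcomes of no-regret learning \cite{Rou15}.

The model behind this theorem is static, while packet networks have memory. A packet that cannot be served is queued or resent, so the congestion at one moment is largely inherited from earlier moments. Gaitonde and Tardos \cite{GT20,GT21} proposed developing the theory of the price of anarchy for games with such carryover. They considered queues with Bernoulli arrivals that compete for one layer of servers, each of which favors the oldest packet. With no-regret queues, twice the centrally required capacity guarantees stability \cite{GT20}. With patient queues in a stationary equilibrium, a factor of $\frac{e}{e-1}$ does \cite{GT21}.

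Those results are analogues of the Roughgarden--Tardos theorem, but they concern one hop, stationary traffic, and stability in place of delay. In this paper we remove these three restrictions. We allow the network to choose its local service protocol, and we determine up to a constant factor how much extra capacity it needs for selfish packets to be about as fast as those of a planner who knows all arrivals in advance.

\subsection{Overview of Results and Techniques}

We consider a network of servers with arbitrary rates and propagation delays. Packets are released at arbitrary times. Each has a set of admissible paths with at most $d$ servers, and chooses among them to minimize its own delay. The servers run at $\alpha$ times their nominal rates, and the benchmark is the best offline routing and schedule at the nominal rates. Section~\ref{sec:prelim} has the definitions.

The first protocol to try is the one that works for a single hop.

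\begin{example}\label{ex:oldest}
Take a line of $d\ge2$ servers $v_1,\ldots,v_d$ of nominal rate $1$, and $d$ queues that each receive a packet at every time $0,1,2,\ldots$. A packet of queue $i$ may use the whole line, or it may use $v_i$ followed by a private unit-rate server with propagation delay $2d^2$. The second option gives every packet delay $2d^2+2$.

Now let the servers have rate $\alpha\in[1,d)$ and always serve the oldest waiting packet. If all packets use the whole line, the $n$th is delivered at time $(n+d-1)/\alpha$, so delays grow linearly. This is an equilibrium. A packet released before time $d$ is already delivered by time $2d^2$. If a later packet $n$ deviates to $v_i$, older packets keep that server busy until time $(n+i-2)/\alpha$, and the deviation again does not pay.
\end{example}

So priority by age can be unstable with any capacity factor below $d$. The cause is that a packet's delay reflects only the \emph{worst} server on its path, while the packet burdens \emph{all} of them.

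\subsubsection{Priority with Prices}

Our protocol keeps priority by age and makes delay additive. A server scans each small batch of packets from oldest to youngest, and adds to a mark on each packet a price that is exponential in the number of older packets it has admitted. A packet whose mark reaches $1$ is returned to its queue and backs off geometrically. A packet that gets through is held for a time that increases with its mark. Servers do not communicate, and know nothing about the topology or the traffic.

\begin{enumerate}
\item \textbf{Price of Anarchy.} Our main result bounds the total delay for every capacity factor above one.

\begin{thm}[Main, Theorem~\ref{thm:main} and Corollary~\ref{cor:main}, informal]
For every $\alpha>1$, in every network and for every arrival sequence, the expected total delay of selfish routing under this protocol is at most $d^{1/(\alpha-1)}\,\mathrm{polylog}(d)$ times the optimum. For $\alpha\ge2$ the ratio is $O(d^{5/\alpha})$, which is constant once $\alpha\ge\log d$.
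\end{thm}

If there are no propagation delays, a capacity factor of $O(\log d)$ makes selfish routing at least as good as the optimum, which is the exact form of the theorem of \cite{RT02}. The analysis applies to every $\ell_p$ norm of the delays, and the exponent of $d$ is then divided by $p$. This gives the following consequences.

\begin{thm}[Corollaries~\ref{cor:main} and~\ref{cor:stable}, informal]
With capacity factor $1+\epsilon$, selfish routing has expected maximum delay within a polylogarithmic factor of the optimum. Under Bernoulli arrivals, every strictly feasible network is stable, and the mean delay is at most $\mathrm{poly}(\log d,1/\epsilon)$ times the longest uncongested travel time.
\end{thm}

The difficulty in the proof is timing. A packet that deviates to its optimal path reaches each server later than it does in the optimal schedule. Packets that the planner kept far apart may then arrive together, so the optimal schedule does not obviously bound the cost of deviating. We give each packet's backoff sequence a uniformly random shift on a logarithmic scale. If the sequence has ratio $G$, then at any server and time, the deviating packets have density at most about $1/\ln G$ times the nominal rate per unit of log-age. A server with $\alpha$ times that rate therefore has room for ages spanning a factor of $G^\alpha$. It needs to turn a packet away only in favor of packets that are $G^\alpha$ times older. Turning it away multiplies its delay by $G$, and an old packet can cause this at $d$ servers. The costs balance when $G^\alpha\approx dG$, which is the source of the exponent $1/(\alpha-1)$.

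\item \textbf{Limits of All Protocols.} The dependence on $d$ cannot be removed by a better protocol, or by giving up selfishness and locality altogether.

\begin{thm}[Theorem~\ref{thm:lower}, informal]
Every randomized online algorithm with capacity factor $\alpha$ has, on some instance, expected total delay at least $\frac1{48}d^{1/(200\alpha)}$ times the optimum.
\end{thm}

Since an algorithm with buffers can wait out a congested server, we use congestion that \emph{moves}. Waves of congestion travel along a line, and a packet behind a wave must either pass through it or be very late. The planner always places its packets just ahead of the waves, while an online algorithm lands behind them half of the time. We nest this construction at $\Theta(\alpha)$ time scales, so that the stranded packets of all scales must use the same servers at the same moments.
\end{enumerate}

Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:protocol} describes the protocol and shows that equilibria exist. We prove the price of anarchy bound in Section~\ref{sec:poa} and the lower bound in Section~\ref{sec:lower}. The calculation for Bernoulli arrivals is deferred to Appendix~\ref{sec:deferred}.

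\subsection{Related Work}

Work following \cite{GT20,GT21} has concentrated on stability. Sentenac, Boursier and Perchet \cite{SBP21} and Freund, Lykouris and Weng \cite{FLW22} give cooperative learning algorithms that stabilize every feasible bipartite system. Fu, Hu and Lin \cite{FHL22} treat acyclic networks with hop-by-hop decisions. They show that priority by age fails there, as it does for end-to-end decisions in Example~\ref{ex:oldest}, and they recover the factor $2$ with utilities and priorities based on queue lengths. Servers with small buffers are studied in \cite{AKM26,PT26}. Our model does not contain that of \cite{GT21}: service times here are deterministic, each packet is a player, and the protocol is ours to design.

Designing local policies for selfish users is the subject of coordination mechanisms \cite{CKN04}. Routing games with a time dimension appear in \cite{FOV08,HMRT11,KS11,HPS18}, and obtaining equilibria from a global priority order is a standard device there. Bhattacharya, Kulkarni and Mirrokni \cite{BKM14} give mechanisms for trees and point to general graphs as an open problem. Kulkarni and Mirrokni \cite{KM15} prove a price of anarchy of $O(d^2)$ for total completion time in general graphs. Delay, or flow time, is measured from each packet's own release. It is a more demanding objective, since a constant approximation for completion time does not even imply stability.

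The closest algorithmic work is that of Goel, Henzinger, Plotkin and Tardos \cite{GHPT03}. They schedule file transfers online and centrally, match the optimal total flow time with a logarithmic increase in capacity, and prove lower bounds showing that augmentation is needed. In their model a transfer occupies its entire path at once. Our upper bound is local, holds at equilibrium, depends only on $d$, and covers every $\alpha>1$. Our lower bound matches it and allows packets to wait inside the network. For $d=1$, no bounded ratio is possible without augmentation \cite{GK07}, and a factor $1+\epsilon$ suffices \cite{CGKM09}. Flow time on line networks is studied in \cite{ABC14,BFL26}. Adversarial queuing theory \cite{BKR01} bounds delay in terms of a worst-case burst parameter. There, FIFO can be unstable at any load \cite{BGL05}, while cooperative source routing achieves stability with polynomial delays \cite{AFGZ05}.

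Several ingredients of our protocol are borrowed. Exponential prices come from online routing \cite{AAP93}, and marks that accumulate prices along a path come from congestion control \cite{ALLY01}. Random initial delays are used in \cite{LMR94}, and randomly shifted geometric sequences in online search \cite{KRT96}. Our analysis takes the form of a smoothness inequality in the sense of \cite{Rou15}.

\section{Preliminaries}\label{sec:prelim}

\textbf{Notation.} Throughout, $d$ and $p$ are positive integers. Constants in $O(\cdot)$ are absolute unless a subscript shows a dependence. Appendix~\ref{sec:table} lists the main symbols.

\subsection{Queuing Model}

A \textbf{network} is a finite set of servers, which one may think of as the links of a graph. Server $v$ has a \textbf{nominal rate} $\mu_v>0$ and a \textbf{propagation delay} $\tau_v\ge0$. With \textbf{capacity factor} $\alpha$, it transmits one packet at a time, without preemption, in time $1/(\alpha\mu_v)$. The packet is available to the next server $\tau_v$ time units after the transmission ends. A \textbf{path} is a nonempty sequence of distinct servers, and its \textbf{length} is
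\[
\ell(P)=\sum_{v\in P}\left(1/\mu_v+\tau_v\right).
\]

An \textbf{instance} consists of a network and packets $1,\ldots,N$. Packet $j$ is released into its queue at time $r_j$, and has a nonempty set $\mathcal P_j$ of admissible paths, each with at most $d$ servers. We assume $0\le r_1\le\cdots\le r_N$, and call $i$ \textbf{older} than $j$ if $i<j$. The \textbf{delay} $F_j$ is the time from $r_j$ until the packet is delivered at the end of an admissible path.

A \textbf{schedule} may keep any number of packets waiting anywhere. It may also return a packet to its queue and start it again on any admissible path, but it may not duplicate packets. An \textbf{online algorithm} knows the network and builds a schedule, using at each time only the packets released so far and its own random coins. We write $\OPT_p$ for the infimum of $(\sum_jF_j^p)^{1/p}$ over schedules with capacity factor $1$, and $\OPT_\infty$ for the infimum of $\max_jF_j$.

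The upper bound uses only two properties of the benchmark.

\begin{defn}\label{def:plan}
A \textbf{plan} assigns to each packet a path $P_j^*\in\mathcal P_j$ and a number $F_j^*\ge\ell(P_j^*)$ so that, for every server $v$ and interval $[a,b]$,
\begin{equation}\label{eq:plan}
\bigl|\{j: v\in P_j^*,\ [r_j,r_j+F_j^*]\subseteq[a,b]\}\bigr|\le\mu_v(b-a).
\end{equation}
\end{defn}

The final paths and the delays of any schedule with capacity factor $1$ form a plan, because every packet counted in \eqref{eq:plan} is transmitted by $v$ during $[a,b]$.

\subsection{Selfish Packets}

Our protocol gives packet $j$ a \textbf{phase} $U_j$, uniform on $[0,1)$ and independent across packets. This is its only randomness. A \textbf{routing} is a random choice of paths $P_j\in\mathcal P_j$ in which $P_j$ is a function of $U_1,\ldots,U_j$ and of a random variable $\omega$ that is independent of all phases. Packets may therefore know the entire instance and correlate their choices. They only cannot foresee the phases of younger packets.

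Let $F_j(P)$ be the delay that packet $j$ would have on path $P$, with all phases and all other paths held fixed. Thus $F_j=F_j(P_j)$.

\begin{defn}\label{def:eq}
A routing is an \textbf{equilibrium} if $\E[F_j^p]\le\E[F_j(P)^p]$ for every $j$ and every $P\in\mathcal P_j$. The \textbf{regret} of a routing against a plan is
\[
\mathrm{Reg}=\sum_j\E\left[F_j^p-F_j(P_j^*)^p\right].
\]
\end{defn}

This is a weak requirement. A routing in which every packet takes a fastest path is an equilibrium, whatever $p$ is. So is every mixed Nash equilibrium and every coarse correlated equilibrium of the game in which paths are chosen before the phases are drawn and packet $j$ has cost $\E[F_j^p]$. The latter include the limit outcomes of no-regret learning when the instance is played repeatedly. An equilibrium has $\mathrm{Reg}\le0$ against every plan.

\section{The Protocol}\label{sec:protocol}

\subsection{Algorithmic Description}

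Fix $\alpha>1$, $d$ and $p$, and choose $\delta\in(0,1/2]$ with $\alpha e^{-6\delta}>1$. Set
\begin{equation}\label{eq:params}
\gamma=\max\left\{1,\frac{\ln(2d/\delta)}{\alpha e^{-6\delta}-1}\right\},\quad
G=e^\gamma,\quad
B=\frac{\lceil\alpha\gamma/\delta\rceil}{\alpha},\quad
\theta=\frac{e^{-5\delta}\gamma}{B},\quad
q=\frac{\delta}{2dG}.
\end{equation}
Then $\alpha B$ is an integer, $2\le\gamma/\delta\le B\le2\gamma/\delta$, and $\theta\le\delta$. Define the \textbf{price function} and the \textbf{transit time} of a path by
\[
g(x)=q(1+\theta)^x,\qquad L(P)=\sum_{v\in P}\left(2B/\mu_v+\tau_v\right)\le2B\,\ell(P).
\]
A packet $j$ that chooses path $P$ has the \textbf{backoff sequence}
\begin{equation}\label{eq:ladder}
s_k=\frac{pL(P)}{\delta}\,G^{(k+U_j)/p},\qquad k=0,1,2,\ldots,
\end{equation}
so that $s_{k+1}^p=Gs_k^p$. The protocol has three rules.

\begin{enumerate}
\item \textbf{Sending.} Attempt $0$ of the packet begins at time $r_j+s_0$. If attempt $k$ is returned, attempt $k+1$ begins at time $r_j+s_{k+1}$. Every attempt starts at the first server of $P$ with a \textbf{mark} of $0$.

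\item \textbf{Serving.} Server $v$ divides time into consecutive half-open \textbf{frames} of length $B/\mu_v$. When a frame ends, the server scans the packets that reached it during the frame, oldest first. If it has admitted $x$ of them so far, it adds $g(x)$ to the mark of the next one. If that mark is now at least $1$, the packet is \textbf{returned} to its queue. Otherwise the packet is \textbf{admitted at price} $g(x)$ and transmitted during the next frame. An admitted packet that reached $v$ at time $t$ is handed on at exactly time $t+2B/\mu_v+\tau_v$.

\item \textbf{Delivering.} If attempt $\kappa$ reaches the end of $P$ with mark $z$, the packet is held for a further time $D-s_\kappa$ and then delivered, where
\[
D^p=s_\kappa^p\,\bigl(1+(G-1)z\bigr).
\]
\end{enumerate}

The last rule interpolates between $s_\kappa$ and $s_{\kappa+1}$ as $z$ goes from $0$ to $1$. We call $D$ the \textbf{wait} of the packet. Its delay is $F=D+L(P)$. Since $L(P)\le(\delta/p)s_0\le(\delta/p)D$,
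\begin{equation}\label{eq:FD}
D^p\le F^p\le e^\delta D^p.
\end{equation}

\subsection{Properties of the Protocol}

Let $o_v(P)$ be the transit time of the part of $P$ that precedes $v$. If attempt $k$ reaches $v$, it does so at time $r_j+s_k+o_v(P)$. The attempt is over by time $r_j+s_k+L(P)$. As $s_{k+1}-s_k\ge\gamma s_k/p\ge2L(P)$, attempts of the same packet never overlap and never share a frame.

\begin{lem}[Feasibility]\label{lem:feasible}
The protocol can be run with capacity factor $\alpha$. The trajectory of a packet is determined by the paths and phases of itself and of older packets. On each instance, all delays are bounded by a deterministic constant.
\end{lem}
\begin{proof}
We have $\ln(1+\theta)\ge\theta/(1+\theta)\ge e^{-\delta}\theta$. Hence
\[
\alpha B\ln(1+\theta)\ge\alpha e^{-6\delta}\gamma\ge\gamma+\ln(2d/\delta)=\ln(1/q),
\]
so $g(\alpha B)\ge1$. A server $v$ thus admits at most $\alpha B$ packets from each frame. At rate $\alpha\mu_v$ they fit into the next frame, which ends at most $2B/\mu_v$ after any of them arrived.

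The price a packet is offered depends only on the older packets admitted from its frame, and the time at which it is handed on does not depend on other packets. This gives the second claim by induction on $j$. For the third, suppose that all packets older than $j$ are delivered by time $M$. An attempt of $j$ that begins after $M+B/\min_v\mu_v$ shares no frame with them, so its mark stays at most $dq<1$ and it succeeds. The claim follows by induction from \eqref{eq:ladder}, as there are finitely many paths.
\end{proof}

Next we show that a packet pays, in delay, for every admission, including those of its failed attempts. If attempt $\kappa$ is the successful one, let $z_\kappa$ be its final mark, and put $z_k=1$ for $k<\kappa$. Since $(G-1)s_k^p=s_{k+1}^p-s_k^p$, for every $0\le m\le\kappa$ we have
\begin{equation}\label{eq:telescope}
D^p=s_m^p+(G-1)\sum_{k=m}^{\kappa}z_ks_k^p.
\end{equation}
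For an admission $a$ of some packet at some server, let $c(a)$ be its price. Let $s(a)$ be the term $s_k$ of that packet's backoff sequence for the attempt in which $a$ occurs.

\begin{lem}[Payment]\label{lem:payment}
For all paths and phases, $(G-1)\sum_ac(a)s(a)^p\le\sum_jF_j^p$, where $a$ ranges over all admissions.
\end{lem}
\begin{proof}
A packet is admitted only while its mark is below $1$, so the prices of the admissions in its attempt $k$ sum to at most $z_k$. Apply \eqref{eq:telescope} with $m=0$ and then \eqref{eq:FD}, and sum over packets.
\end{proof}

\subsection{Existence of Equilibria}

\begin{proposition}\label{prop:exists}
Every instance has a routing in which $F_j=\min_{P\in\mathcal P_j}F_j(P)$ for all $j$ and all phases. Together with the protocol, this routing is an online algorithm.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:feasible}, $F_j(P)$ is determined by $P$, $U_j$, and the paths and phases of older packets. Let the packets choose minimizers in the order $1,\ldots,N$, breaking ties by a fixed order on paths. Each choice uses only information available when the packet is released.
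\end{proof}

\section{Price of Anarchy}\label{sec:poa}

We state the bound for general parameters and derive its consequences before proving it.

\begin{thm}[Main]\label{thm:main}
Run the protocol with the parameters \eqref{eq:params}, and let
\[
C=\frac{4\gamma p}{\delta^2}\left(\frac{6G}{\delta}\right)^{1/p}.
\]
For every instance, every routing and every plan,
\[
\E\sum_jF_j^p\le C^p\sum_j(F_j^*)^p+\frac2\delta\max\{\mathrm{Reg},0\}.
\]
In particular, every equilibrium satisfies $(\E\sum_jF_j^p)^{1/p}\le C\cdot\OPT_p$.
\end{thm}

\begin{corollary}\label{cor:main}
In each of the following cases, the parameters can be chosen so that the stated bound holds for every instance and every equilibrium. The first three use $p=1$.
\begin{enumerate}
\item For fixed $\alpha>1$, $\ \E\sum_jF_j\le O_\alpha\bigl(d^{1/(\alpha-1)}(\log 2d)^{O_\alpha(1)}\bigr)\cdot\OPT_1$.
\item For all $\alpha\ge2$, $\ \E\sum_jF_j\le O(d^{5/\alpha})\cdot\OPT_1$.
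\item If all $\tau_v=0$, then $\E\sum_jF_j\le\OPT_1$ with a capacity factor of $O(\log2d)$.
\item For $\alpha=1+\epsilon$ with $\epsilon\in(0,1]$, and instances with at most $N$ packets,
\[
\E\max_jF_j\le O\bigl(\epsilon^{-4}\log(2d/\epsilon)\log(2dN/\epsilon)\bigr)\cdot\OPT_\infty.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
For $p=1$ we have $C=24\gamma e^\gamma/\delta^3$.

(1) We may assume that $d$ is large in terms of $\alpha$. Take $\delta=1/\ln d$. Then $\alpha e^{-6\delta}-1\ge\alpha-1-6\alpha/\ln d$, so $\gamma\le\frac{\ln d}{\alpha-1}+O_\alpha(\ln\ln d)$.

(2) Take $\delta=1/24$. Then $\alpha e^{-1/4}-1\ge\alpha/4$, so $\gamma\le8+(4\ln d)/\alpha$ and $C=O(e^{5\gamma/4})=O(d^{5/\alpha})$.

(3) Let $\alpha_0=\max\{2,\ln d\}$. By the proof of (2), for $\alpha=\alpha_0$ we have $C\le C_0$ for an absolute constant $C_0\ge1$. Run the protocol with $\alpha=\alpha_0$ and nominal rates $C_0\mu_v$, which requires capacity factor $C_0\alpha_0$. If $(P_j^*,F_j^*)_j$ is a plan for the rates $\mu_v$, then $(P_j^*,F_j^*/C_0)_j$ is a plan for the rates $C_0\mu_v$. Indeed, lengths are divided by $C_0$, and $[r_j,r_j+F_j^*/C_0]\subseteq[a,b]$ implies $[r_j,r_j+F_j^*]\subseteq[a,a+C_0(b-a)]$. Now apply Theorem~\ref{thm:main} to this plan.

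(4) Take $\delta=\epsilon/24$. Then $\epsilon/2\le\alpha e^{-6\delta}-1\le\epsilon$, so
\begin{equation}\label{eq:gammaeps}
\epsilon^{-1}\ln(48d/\epsilon)\le\gamma\le2\epsilon^{-1}\ln(48d/\epsilon).
\end{equation}
In particular $2/\delta\le G$, so $6G/\delta\le3e^{2\gamma}$ and
\begin{equation}\label{eq:largep}
C=O(p\gamma/\epsilon^2)\qquad\text{whenever }p\ge\gamma.
\end{equation}
Choose $p=\lceil\gamma+\ln N\rceil$. Then $\E\max_jF_j\le(\E\sum_jF_j^p)^{1/p}\le CN^{1/p}\,\OPT_\infty\le eC\cdot\OPT_\infty$.
\end{proof}

The second corollary concerns the arrival model of \cite{GT20,GT21}, now on an arbitrary network. There are finitely many queues. At each time $t=0,1,\ldots$, queue $i$ independently receives a packet with probability $\lambda_i>0$, and all its packets have the same set of admissible paths. A \textbf{fractional routing} splits each $\lambda_i$ among these paths. The \textbf{load} of a server is the total rate of the paths that contain it.

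\begin{corollary}\label{cor:stable}
Let $\epsilon\in(0,1]$ and suppose that all $\mu_v\le1$. Suppose that some fractional routing uses only paths of length at most $\Lambda$ and puts load at most $\mu_v/(1+\epsilon)$ on each server $v$. Run the protocol with $\alpha=1+\epsilon$, $\delta=\epsilon/24$ and $p=\lceil\gamma\rceil$. Assume that for each queue $i$ and each of its admissible paths $P$,
\begin{equation}\label{eq:noregret}
\E\sum_{j\text{ in queue }i,\ r_j<T}\bigl(F_j^p-F_j(P)^p\bigr)\le o(T),
\end{equation}
as is the case when packets take fastest paths. Then
\[
\limsup_{T\to\infty}\Biggl(\frac{\E\sum_{j:r_j<T}F_j^p}{T\sum_i\lambda_i}\Biggr)^{1/p}\le O\bigl(\Lambda\,\epsilon^{-6}\log^3(2d/\epsilon)\bigr),
\]
and almost surely the oldest undelivered packet at time $t$ has age $o(t)$.
\end{corollary}

Here the actual rates need only be $(1+\epsilon)^2$ times the loads, and the bound is independent of the numbers of queues and servers. The proof is in Appendix~\ref{sec:deferred}.

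We turn to the proof of Theorem~\ref{thm:main}. Fix a routing and a plan. We bound the delay of packet $j$ on $P_j^*$ by a term that the plan pays for, plus the price increases caused by older packets. We then charge each price increase to the admission that caused it. Define
\[
\sigma_j=\frac{2Bp}{\delta}F_j^*.
\]
Since $L(P_j^*)\le2BF_j^*$ and $B\le2\gamma/\delta$,
\begin{equation}\label{eq:sigma}
\frac{pL(P_j^*)}{\delta}\le\sigma_j\le\frac{4\gamma p}{\delta^2}F_j^*.
\end{equation}
Let $\mathcal A_j(v,t)$ be the set of admissions of packets older than $j$ at server $v$ from the frame that contains $t$. Their prices are $g(0),\ldots,g(x-1)$, where $x=|\mathcal A_j(v,t)|$. If packet $j$ reaches $v$ at time $t$, it is offered the price $g(x)=q+\pi_j(v,t)$, where
\begin{equation}\label{eq:pi}
\pi_j(v,t):=g(x)-g(0)=\theta\sum_{a\in\mathcal A_j(v,t)}c(a).
\end{equation}

\begin{lem}[Deviation]\label{lem:deviation}
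For every packet $j$,
\[
\E[F_j(P_j^*)^p]\le e^{2\delta}\bigl(G\sigma_j^p+(G-1)\,\E[Z_j]\bigr),\quad\text{where}\quad
Z_j=\frac p\gamma\sum_{v\in P_j^*}\int_{r_j+\sigma_j}^\infty(t-r_j)^{p-1}\pi_j(v,t)\,dt.
\]
\end{lem}
\begin{proof}
Let packet $j$ deviate to $P_j^*$, and let $s_k$, $z_k$, $\kappa$, $D$ and $o_v$ refer to this deviation. By Lemma~\ref{lem:feasible}, the deviation does not change $\pi_j$. Let $m$ be the least index with $s_m\ge\sigma_j$. Then $s_m^p\le G\sigma_j^p$, by minimality if $m>0$ and by \eqref{eq:ladder} and \eqref{eq:sigma} if $m=0$. Put
\[
y_k=\sum_{v\in P_j^*}\pi_j(v,r_j+s_k+o_v),\qquad Y=\sum_{k\ge m}y_ks_k^p.
\]
The prices offered to attempt $k$ sum to at most $dq+y_k$. They sum to at least $1$ if it fails, and to $z_\kappa$ if it succeeds. Hence $z_k\le dq+y_k$ for all $k\le\kappa$.

If $\kappa\ge m$, then \eqref{eq:telescope} gives
\[
D^p\le s_m^p+(G-1)Y+dq\,(G-1)\sum_{k=m}^\kappa s_k^p\le s_m^p+(G-1)Y+\frac\delta2D^p,
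\]
because $(G-1)\sum_{k\le\kappa}s_k^p\le Gs_\kappa^p\le GD^p$ and $dqG=\delta/2$. If $\kappa<m$, then $D\le s_m$. Since $1-\delta/2\ge e^{-\delta}$, in both cases $D^p\le e^\delta(G\sigma_j^p+(G-1)Y)$. By \eqref{eq:FD}, it remains to show that $\E[Y]\le\E[Z_j]$.

Condition on $\omega$ and $U_1,\ldots,U_{j-1}$. This fixes the paths of the older packets, and hence $\pi_j$, while $U_j$ remains uniform. Write $s_*=pL(P_j^*)/\delta$. For any measurable $\varphi\ge0$,
\[
\E_{U_j}\sum_{k\ge0}\varphi(s_k)=\int_0^\infty\varphi\bigl(s_*G^{u/p}\bigr)\,du=\frac p\gamma\int_{s_*}^\infty\varphi(s)\,\frac{ds}{s}.
\]
As $s_*\le\sigma_j$, this yields
\[
\E_{U_j}[Y]=\frac p\gamma\sum_{v\in P_j^*}\int_{\sigma_j}^\infty s^{p-1}\pi_j(v,r_j+s+o_v)\,ds\le Z_j.
\]
The last step substitutes $t=r_j+s+o_v$ and uses $\sigma_j\le s\le t-r_j$.
\end{proof}

The next lemma limits how many deviating packets one admission can harm. It is the only place where we use the capacity constraint of the plan.

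\begin{lem}[Packing]\label{lem:packing}
Fix a server $v$, a time $t$ and $A>0$. Let $J$ be the set of packets $j$ with $v\in P_j^*$ and $\sigma_j\le t-r_j\le A$. Then
\[
\sum_{j\in J}(t-r_j)^{p-1}\le e^\delta\mu_v\frac{A^p}{p}.
\]
\end{lem}
\begin{proof}
For $j\in J$ we have $F_j^*\le(\delta/p)\sigma_j\le(\delta/p)(t-r_j)$. For $u\in[0,A]$, let $n(u)$ be the number of $j\in J$ with $t-r_j\ge u$. Each of these packets has $[r_j,r_j+F_j^*]\subseteq[t-A,\,t-(1-\delta/p)u]$, so \eqref{eq:plan} gives
\[
n(u)\le\mu_v\bigl(A-(1-\delta/p)u\bigr).
\]
For $p=1$, take $u=0$. For $p\ge2$,
\[
\sum_{j\in J}(t-r_j)^{p-1}=\int_0^A(p-1)u^{p-2}n(u)\,du\le\mu_vA^p\left(1-\Bigl(1-\frac\delta p\Bigr)\frac{p-1}{p}\right)\le(1+\delta)\mu_v\frac{A^p}{p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Expand each $\pi_j$ in $\sum_jZ_j$ using \eqref{eq:pi}, and collect the terms that belong to one admission $a$. Suppose that $a$ admits packet $i$ at server $v$ from frame $I$. Its contribution is
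\[
\frac{p\theta}{\gamma}\,c(a)\int_I\ \sum_{\substack{j>i:\ v\in P_j^*,\\ \sigma_j\le t-r_j}}(t-r_j)^{p-1}\,dt.
\]
The frame $I$ ends by time $r_i+s(a)+L(P_i)$. So for $t\in I$ and $j>i$,
\[
t-r_j\le t-r_i\le s(a)+L(P_i)\le(1+\delta/p)\,s(a).
\]
Apply Lemma~\ref{lem:packing} with $A=(1+\delta/p)s(a)$, for which $A^p\le e^\delta s(a)^p$. Since $I$ has length $B/\mu_v$, the contribution of $a$ is at most
\[
\frac{p\theta}{\gamma}\,c(a)\cdot\frac{B}{\mu_v}\cdot e^{2\delta}\mu_v\frac{s(a)^p}{p}=e^{-3\delta}c(a)s(a)^p.
\]
Summing over $a$ and using Lemma~\ref{lem:payment}, we get $(G-1)\sum_jZ_j\le e^{-3\delta}\sum_jF_j^p$. Together with Lemma~\ref{lem:deviation}, \eqref{eq:sigma} and $e^{2\delta}\le3$, this gives the smoothness inequality
\[
\E\sum_jF_j(P_j^*)^p\le3G\left(\frac{4\gamma p}{\delta^2}\right)^p\sum_j(F_j^*)^p+e^{-\delta}\,\E\sum_jF_j^p.
\]
The left side equals $\E\sum_jF_j^p-\mathrm{Reg}$, and all terms are finite by Lemma~\ref{lem:feasible}. Rearranging and using $1-e^{-\delta}\ge\delta/2$ completes the proof.
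\end{proof}

\section{A Lower Bound for All Online Algorithms}\label{sec:lower}

\begin{thm}\label{thm:lower}
Let $\alpha\ge1$ and $d,p\ge1$. For every randomized online algorithm with capacity factor $\alpha$, there is an instance on which
\[
\Bigl(\E\sum_jF_j^p\Bigr)^{1/p}\ge\frac{d^{1/(200p\alpha)}}{48}\cdot\OPT_p.
\]
In this instance all nominal rates are $1$, and each packet has at most two admissible paths.
\end{thm}

Combining the case $p=1$ with Proposition~\ref{prop:exists} and Corollary~\ref{cor:main} answers the question from the introduction.

\begin{corollary}
As $d\to\infty$, the capacity factor needed to keep the expected total delay within a sufficiently large absolute constant of $\OPT_1$ is $\Theta(\log d)$. This is so both for centralized online algorithms and for selfish packets that do not know future arrivals under the best local protocol.
\end{corollary}

If $d^{1/(200p\alpha)}<2$, the theorem holds for one packet and one server with $\mu_v=\tau_v=1$. Otherwise let $W$ be the largest even integer that is at most $d^{1/(200p\alpha)}$, so that $W\ge\frac12d^{1/(200p\alpha)}$. Set
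\[
H=\lceil64\alpha\rceil,\qquad R=W^p/2,\qquad m_h=(4WR)^h,\qquad T_h=2m_HW^h\qquad(0\le h\le H).
\]
Note that $m_H=(2W^{p+1})^H\le W^{3pH}\le W^{195p\alpha}\le d$.

\paragraph{The network.} A \textbf{gadget of order $h$} contains a line of $m_h$ servers with no propagation delay, called its \textbf{spine}. A gadget of order $0$ is a single server. For $h\ge1$, take $4WR$ disjoint gadgets of order $h-1$ and join their spines in series. The first half of this line is \textbf{lane} $0$ and the second half is lane $1$. Each lane is divided, in order, into \textbf{blocks} $1,\ldots,2W$, each made of $R$ gadgets of order $h-1$.

For each $i\in\{1,\ldots,W/2\}$ and each lane, add a new \textbf{entry server} with propagation delay $2T_{h-1}$. The \textbf{$i$th path} of the lane consists of this entry server followed by the spine servers of blocks $2i,\ldots,2W$. It has at most $1+m_h/2\le d$ servers. The network is one gadget of order $H$.

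\paragraph{The arrivals.} Each gadget of positive order has its own independent fair bits $b_1,\ldots,b_W$. We define recursively what it means to \textbf{run} a gadget of order $h$ on a \textbf{window} $[a,a+T_h)$. For $h=0$, no packets are released. For $h\ge1$, write $T=T_{h-1}$ and divide the window into \textbf{epochs} $[a_i,a_i+T)$, where $a_i=a+(i-1)T$ and $1\le i\le W$.
\begin{enumerate}
\item For each $i\le W$, run on epoch $i$ all the gadgets of order $h-1$ in block $2i-1$ of lane $b_i$ and in block $2i$ of lane $1-b_i$.
\item For each $i\le W/2$, release a \textbf{batch} of $T/2$ packets at time $a_i-2T$. Their admissible paths are the $i$th paths of the two lanes. We say that these packets have order $h$.
\end{enumerate}
The random instance is a run of the whole network on $[2T_H,3T_H)$. Each gadget is run at most once. Whether it is run depends only on the bits of the larger gadgets that contain it, and its window is determined by its position.

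A run of order $h\ge1$ starts $2WR=W^{p+1}$ runs of order $h-1$. So there are $n_h=W^{(p+1)(H-h)}$ runs of order $h$, and for $h\ge1$ there are $N_h=n_hT_h/4$ packets of order $h$. We chose $R$ so that
\[
K:=N_hT_{h-1}^p
\]
is the same for all $1\le h\le H$. All orders therefore matter equally to the cost.

\begin{lem}[Planner]\label{lem:planner}
For all values of the bits, $\OPT_p^p\le3^pHK$.
\end{lem}
\begin{proof}
In each run of order $h$, send batch $i$ along lane $b_i$, one packet per time unit, with no waiting after the entry server. Its $n$th packet reaches the spine at time $a_i+n$ and is delivered by time $a_i+T/2+m_h/2<a_i+T$. So the batch uses the spine only during epoch $i$, and its delays are at most $3T_{h-1}$.

We check that two batches never need the same server at the same time. Entry servers are not shared, and batches of the same run use different epochs. Otherwise, two batches that share a server belong to nested gadgets. Suppose the batch of the larger gadget is batch $i$. Then the smaller gadget lies in one of the blocks $2i,\ldots,2W$ of lane $b_i$. Nothing in block $2i$ of this lane is ever run, and the later blocks are run only in epochs after $i$. So the window of the smaller gadget begins after batch $i$ has been delivered.
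\end{proof}

Call a pair $(v,I)$ a \textbf{slot} if $v$ is a gadget of order $0$ that is run on the window $I$. There are $n_0$ slots. With capacity factor $\alpha$, at most $\alpha T_0+1\le2\alpha T_0$ transmissions can end at $v$ during $I$. We say that such transmissions \textbf{use} the slot.

A \textbf{wave} on a time interval is a sequence of slots whose windows partition the interval in increasing order, and whose servers appear in increasing order along the spine. The \textbf{position} of the wave at time $t$ is the server of the slot whose window contains $t$.

\begin{lem}[Waves]\label{lem:waves}
The slots inside a run of order $h$ can be partitioned into $w_h=(2R)^h$ waves on its window. If $h\ge1$, then $w_h/2$ of these waves lie in each lane.
\end{lem}
\begin{proof}
This is clear for $h=0$. For $h\ge1$, fix a lane. By induction, the slots in the block that is run on epoch $i$ form $Rw_{h-1}$ waves on that epoch. Number them arbitrarily. The index of this block is $2i-1$ or $2i$, so it increases with $i$. Concatenating the waves with the same number over $i=1,\ldots,W$ therefore gives $Rw_{h-1}=w_h/2$ waves on the window.
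\end{proof}

Now fix an online algorithm, and consider a packet of batch $i$ in a run of order $h$, again with $T=T_{h-1}$. A \textbf{trip} of the packet begins whenever it starts a transmission at an entry server. Call the packet \textbf{lucky} if it begins some trip strictly before time $a_i-T$ and the last such trip is to lane $b_i$. Call it \textbf{late} if it is not delivered strictly before the window of its run ends. Since $i\le W/2$, a late packet has delay at least $WT/2$.

\begin{lem}[Stranding]\label{lem:strand}
The expected number of lucky packets of order $h$ is at most $N_h/2$. A packet of order $h$ that is neither lucky nor late uses at least $w_h/2$ slots.
\end{lem}
\begin{proof}
By induction, a run of order $h'\ge1$ whose window starts at time $a$ releases no packet before $a-2T_{h'-1}$, even counting the runs nested in it. The bit $b_i$ only selects which gadgets of order $h-1$ are run on epoch $i$. If $h=1$ these release nothing. If $h\ge2$ they release nothing before $a_i-2T_{h-2}\ge a_i-T$. So, given that our gadget is run, the actions of the algorithm strictly before $a_i-T$ are independent of $b_i$. Each packet is thus lucky with probability at most $1/2$.

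Now take a packet that is neither lucky nor late, and consider its final trip. Let $t_0\ge a_i$ be the time at which this trip reaches the spine, at the start of block $2i$ of some lane. If the trip began before $a_i-T$, the lane is $1-b_i$. Otherwise $t_0\ge a_i+T$. In both cases, from time $t_0$ until the window ends, every wave of this lane has its position in blocks $2i,\ldots,2W$, and hence on the packet's path.

Fix one of these $w_h/2$ waves, and let $v(t)$ be its position. Let $\phi(v)>t_0$ be the time at which the packet's transmission at spine server $v$ ends on the final trip. Consider the times $t\ge t_0$ in the window with $\phi(v(t))\le t$. This set contains the delivery time and is a finite union of intervals that are closed on the left, so it has a least element $t_1$. Put $t_2=\phi(v(t_1))$, so that $t_0<t_2\le t_1$. Since the wave only moves forward, $\phi(v(t_2))\le\phi(v(t_1))=t_2$, and minimality gives $t_2=t_1$. So the packet ends a transmission at $v(t_1)$ at time $t_1$, which uses a slot of this wave. Different waves have no slot in common.
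\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $f_h$ be the expected fraction of the packets of order $h$ that are late. The slots can be used at most $2\alpha T_0n_0$ times in total, so Lemma~\ref{lem:strand} gives
\[
\sum_{h=1}^H\Bigl(\frac12-f_h\Bigr)N_h\frac{w_h}{2}\le2\alpha T_0n_0.
\]
Since $n_0=n_hw_hW^h$ and $T_h=W^hT_0$, we have $N_hw_h=n_0T_0/4$ for every $h$. Hence $\sum_h(\frac12-f_h)\le16\alpha\le H/4$, that is, $\sum_hf_h\ge H/4$. Counting only late packets,
\[
\E\sum_jF_j^p\ge\sum_{h=1}^Hf_hN_h\left(\frac{WT_{h-1}}{2}\right)^p\ge\frac{HK}{4}\left(\frac W2\right)^p.
\]
The expectation is over the bits and the coins of the algorithm, so the same bound holds for some fixed value of the bits. By Lemma~\ref{lem:planner}, the ratio to $\OPT_p$ on this instance is at least $4^{-1/p}W/6\ge W/24\ge d^{1/(200p\alpha)}/48$.
\end{proof}

\section{Discussion}

We have shown that carryover raises the capacity factor in the bicriteria theorem for selfish routing from $2$ to $\Theta(\log d)$, and that a central controller who cannot see the future needs as much. Stability and maximum delay are cheaper: for these, any capacity factor above $1$ suffices, at a polylogarithmic cost in delay.

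Several questions remain. Our exponents of $d$ match only up to a constant factor, and only when $\alpha$ is bounded away from $1$. We do not know the right dependence on $\alpha-1$. The lower bound uses propagation delays that extra capacity does not shorten, and packets that cannot foresee later arrivals. The protocol deliberately holds packets, and it would be useful to know whether a work-conserving one can do as well. Corollary~\ref{cor:stable} assumes the regret bound \eqref{eq:noregret}. We have not given a bandit algorithm that attains it within a single run, where losses are unbounded and observed late. Finally, our players are individual packets. A patient queue in the spirit of \cite{GT21} would also weigh the effect of each packet on its own later ones, and our analysis does not cover such players.

\appendix

\section{Table of Notation}\label{sec:table}

\begin{center}
\renewcommand{\arraystretch}{1.15}
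\begin{tabular}{l l}
\hline
Symbol & Meaning\\
\hline\hline
$\alpha,\ d,\ p$ & Capacity factor, bound on the number of hops, exponent of the norm\\
$\mu_v,\ \tau_v$ & Nominal rate and propagation delay of server $v$\\
$r_j,\ U_j,\ P_j,\ F_j$ & Release time, phase, path and delay of packet $j$\\
$P_j^*,\ F_j^*$ & Path and delay of packet $j$ in the plan\\
$\ell(P),\ L(P)$ & Length of a path, and its transit time under the protocol\\
$B/\mu_v$ & Length of a frame at server $v$\\
$g(x)=q(1+\theta)^x$ & Price after $x$ older packets have been admitted from a frame\\
$s_k,\ G=e^\gamma$ & Age at which attempt $k$ begins, and the ratio $s_{k+1}^p/s_k^p$\\
$c(a),\ s(a)$ & Price of admission $a$, and the age at which its attempt began\\
$\sigma_j$ & Age up to which the attempts of a deviation are charged to the plan\\
$\pi_j(v,t)$ & Increase in the price at $v$ at time $t$ due to packets older than $j$\\
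\hline
\end{tabular}
\end{center}

\section{Proofs Deferred from Section~\ref{sec:poa}}\label{sec:deferred}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
Younger packets do not affect older ones, so the packets released before time $T$ can be treated as a finite instance. We construct a random plan for it. Each packet of queue $i$ draws $P_j^*$ with probabilities proportional to the rates that the fractional routing gives to the paths of queue $i$. These draws are independent of each other and of everything else.

Give each server $v$ an imaginary first-in-first-out queue with service time $1/\mu_v$. Every packet $j$ with $v\in P_j^*$ joins it at time $r_j$. Let $V_{j,v}\ge1/\mu_v$ be the time from $r_j$ until $j$ leaves this queue, and set
\[
F_j^*=\sum_{v\in P_j^*}(V_{j,v}+\tau_v)\ge\ell(P_j^*).
\]
The imaginary service intervals at $v$ do not overlap, and that of packet $j$ lies in $[r_j,r_j+F_j^*]$. So \eqref{eq:plan} holds, and we have a plan.

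Condition on the arrival of a packet $j$ at a given queue at a given time $t$, and on its path $P_j^*$. Fix $v\in P_j^*$. Let $S_n$ be the number of other packets that join the imaginary queue of $v$ at times $t-n+1,\ldots,t$, and let $X=\sup_{n\ge0}(S_n-\mu_vn)$. Looking back to the start of the busy period in which $j$ is served, and using $\mu_v\le1$,
\[
V_{j,v}\le\max_{n\ge1}\left(\frac{1+S_n}{\mu_v}-(n-1)\right)\le\frac{2+X}{\mu_v}.
\]
The increments of $S_n$ are independent. Each is a sum of independent Bernoulli variables with total mean at most $\mu_v/(1+\epsilon)$. Since $e^\epsilon-1\le\epsilon(1+\epsilon)$, we get $\E[e^{\epsilon(S_n-S_{n-1})}]\le e^{\epsilon\mu_v}$. So $e^{\epsilon(S_n-\mu_vn)}$ is a nonnegative supermartingale that starts at $1$, and the maximal inequality gives $\Pr(X>x)\le e^{-\epsilon x}$. Therefore $\E[X^p]\le p!/\epsilon^p$ and $(\E[V_{j,v}^p])^{1/p}\le3p/(\epsilon\mu_v)$. By Minkowski's inequality,
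\[
\bigl(\E[(F_j^*)^p]\bigr)^{1/p}\le\frac{3p}{\epsilon}\,\ell(P_j^*)\le\frac{3p\Lambda}{\epsilon}.
\]

The arrivals and the plan are independent of the phases. We may therefore apply the smoothness inequality from the proof of Theorem~\ref{thm:main} conditionally on them, take expectations, and rearrange as before. Since the paths $P_j^*$ are independent of the play, the expected regret against the plan is a sum over queues of convex combinations of the left sides of \eqref{eq:noregret}. It is thus at most $o(T)$, and
\[
\E\sum_{j:r_j<T}F_j^p\le\left(\frac{3Cp\Lambda}{\epsilon}\right)^pT\sum_i\lambda_i+o(T).
\]
By \eqref{eq:gammaeps} and \eqref{eq:largep}, $Cp/\epsilon=O(\gamma^3/\epsilon^3)=O(\epsilon^{-6}\log^3(2d/\epsilon))$, which is the first claim.

Finally, $p\ge4$ by \eqref{eq:gammaeps}. Markov's inequality gives $\Pr(\max_{j:r_j<T}F_j>\sqrt T)=O(T^{1-p/2})=O(1/T)$, with constants that may depend on the system. Apply the Borel--Cantelli lemma along $T=2^n$. Almost surely, for all large $t$, every packet released by time $t$ has delay at most $\sqrt{2t}$.
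\end{proof}

\end{document}
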